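\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fut}{{\mathfrak F}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[A short proof of the Apostolov--Keller theorem]{A short proof of the Apostolov--Keller theorem on projective bundles over a curve}
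\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov and Keller proved that three properties of a vector bundle $E$ over a compact complex curve are equivalent: $\PP(E)$ carries an extremal K\"ahler metric, $\PP(E)$ is relatively K-polystable for some polarization, and $E$ is a direct sum of stable bundles. We give a short proof, in which the sign of the relative Donaldson--Futaki invariant is found without solving for the extremal vector field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a compact connected complex curve of genus ${\bf g}$, let $E\to C$ be a holomorphic vector bundle of rank $n$, and let $M=\PP(E)$ be the manifold of lines in $E$. This note concerns the existence of extremal K\"ahler metrics on $M$. The answer involves the slope $\mu(E)=\deg E/\rk E$. Recall that $E$ is \emph{stable} if $\mu(F)<\mu(E)$ for every non-zero proper sub-bundle $F$.

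The case of constant scalar curvature came first. By the work of Ross--Thomas \cite[Theorem~5.13]{RT} and of Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite[Theorem~1]{ACGT}, such a metric exists on $M$ exactly when $E$ is a direct sum of stable bundles of one and the same slope. The authors of \cite{ACGT} conjectured that for extremal metrics one need only drop the condition on the slopes. For ${\bf g}\ge 2$ they confirmed this in K\"ahler classes far from the boundary of the K\"ahler cone, and also when $E$ has at most two indecomposable summands. Apostolov and Keller then settled the conjecture in the following form.

\begin{thm}[{\cite[Theorem~2]{AK}}]\label{thm:main}
For $M=\PP(E)\to C$, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] some K\"ahler class on $M$ contains an extremal metric;
\item[\rm (b)] $(M,\cL)$ is relatively K-polystable for some polarization $\cL$;
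\item[\rm (c)] $E$ is a direct sum of stable bundles.
\end{enumerate}
\end{thm}

Our aim is to give a short proof of this theorem. The implications ${\rm (c)}\Rightarrow{\rm (a)}\Rightarrow{\rm (b)}$ predate \cite{AK}, and we take them from the same sources. The substance of the theorem is ${\rm (b)}\Rightarrow{\rm (c)}$, which we prove in full.

As in \cite{AK}, we use a degeneration going back to \cite[Remark~5.14]{RT} and \cite[Section~3]{Ro}, in which a summand $U$ of $E$ breaks into $F\oplus U/F$. The difficulty is to show that its relative Donaldson--Futaki invariant has the sign of $\mu(U)-\mu(F)$, because this invariant involves the extremal vector field. In \cite[Section~3.8]{AK}, the linear system defining that field is studied through power series in the polarization parameter. The series are then resummed, and the positivity of the result is obtained from estimates in two separate cases. We know of no other proof. The recent papers \cite{JY,Ju}, which study the individual K\"ahler classes, take Theorem~\ref{thm:main} as an input.

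We replace this analysis with one observation. If the weights of the torus actions are normalized to have sum zero, then \emph{the Futaki--Mabuchi form is a diagonal form minus a multiple of the square of the Futaki character}. The required sign then follows in a few lines from the fact that the extremal vector field has non-negative square norm. The only computation left is an application of Riemann--Roch on $C$. The argument treats all genera ${\bf g}\ge1$ and any number of summands at once.

Section~\ref{s:prelim} fixes the definitions. In Section~\ref{s:proof} we build the test configuration (Section~\ref{s:tc}), compute the Futaki character and the Futaki--Mabuchi form (Section~\ref{s:RR}), and determine the sign of the relative invariant (Section~\ref{s:sign}).

\section{Preliminaries}\label{s:prelim}

The definitions are those of \cite{Do,Sz}, with the signs and normalizations of \cite{AK}.

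\subsection{The Donaldson--Futaki invariant}
Let $\rho$ be a $\C^\times$ action on an $n$-dimensional polarized variety $(X,\cL)$. It acts on $H_k=H^0(X,\cL^k)$ by $(\tau\cdot s)(x)=\tau\cdot s(\tau^{-1}x)$. Let $A^\rho_k$ be the endomorphism of $H_k$ equal to $-w$ on the subspace of weight $w$. Write $\dim H_k=a_0k^n+O(k^{n-1})$. The \emph{Donaldson--Futaki invariant} $\Fut(\rho)$, and the \emph{Futaki--Mabuchi product} of two commuting actions, are defined by the expansions
\begin{align}
\frac{\Tr A_k^\rho}{\dim H_k}&={\rm const}\cdot k+\frac{\Fut(\rho)}{a_0}+O(k^{-1}),\label{eq:defF}\\
\Tr(A_k^\rho A_k^{\rho'})-\frac{\Tr A_k^\rho\,\Tr A_k^{\rho'}}{\dim H_k}&=\langle\rho,\rho'\rangle\,k^{n+2}+O(k^{n+1}).\label{eq:defI}
\end{align}
Neither depends on the lifts of the actions to $\cL$. For an algebraic torus $\T$ of automorphisms of $(X,\cL)$, let $\ft$ be the real vector space spanned by its lattice of one-parameter subgroups. Then $\Fut$ extends to a linear form on $\ft$, the \emph{Futaki character}, and $\langle\cdot,\cdot\rangle$ extends to a symmetric bilinear form. For smooth $X$ this form is positive definite \cite{FM,Sz}.

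\subsection{Test configurations}
A \emph{test configuration} for a polarized manifold $(M,\cL)$ is a flat projective family $\cM\to\C$ with normal total space, together with a relatively ample line bundle and a $\C^\times$ action $\rho$ on both, covering the standard action on $\C$. The fibres over $t\ne0$ are required to be isomorphic to $(M,\cL^r)$ for a fixed $r\geq 1$; we only need $r=1$. The action $\rho$ restricts to the central fibre $(M_0,\cL_0)$.

The configuration is a \emph{product} if $\cM\cong M\times\C$, with $\rho$ induced by an action on $M$. It is \emph{compatible} with a torus $\T\subset\Aut(M,\cL)$ if the action of $\T$ extends to a fibre-preserving action on $\cM$ and its line bundle which commutes with $\rho$.

\subsection{Relative K-polystability}
Fix a maximal torus $\T\subset\Aut(M,\cL)$. The \emph{extremal vector field} is the unique $\chi\in\ft$ such that
\begin{equation}\label{eq:chi}
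\langle\chi,\xi\rangle=\Fut(\xi)\qquad\text{for all }\xi\in\ft.
\end{equation}
For a compatible test configuration, flatness implies that $\Fut$ and $\langle\cdot,\cdot\rangle$ have the same restrictions to $\ft$ on $M_0$ as on $M$. So \eqref{eq:chi} also holds on $M_0$. The \emph{relative Donaldson--Futaki invariant} is
\[
\Fut_\T(\rho)=\Fut(\rho)-\langle\chi,\rho\rangle,
\]
computed on $(M_0,\cL_0)$. It is the value of $\Fut$ on the component of $\rho$ orthogonal to $\ft$, as in \cite{SS}. It also agrees with the expression in \cite[Section~2.3]{AK}, since $\Fut(\chi)=\langle\chi,\chi\rangle$.

\begin{defn}
$(M,\cL)$ is \emph{relatively K-polystable} if $\Fut_\T(\rho)\ge0$ for all test configurations compatible with $\T$, with equality only for products.
\end{defn}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

We first recall the two implications that were known before \cite{AK}.

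\smallskip
${\rm (c)}\Rightarrow{\rm (a)}$. A stable bundle over $C$ has a projectively flat hermitian metric \cite{NS}. If $E$ is a direct sum of projectively flat hermitian bundles, and $\omega_C$ is a K\"ahler form of constant curvature on $C$, then the class $2\pi c_1(\cO(1))+k[\omega_C]$ on $M$ contains an extremal metric for all large $k$. This is \cite[Theorem~4]{ACGT} for a one-dimensional base.

\smallskip
${\rm (a)}\Rightarrow{\rm (b)}$. The classes containing an extremal metric form an open cone in $H^{1,1}(M,\R)$ \cite{LS1,LS2}. As $H^{2,0}(M)=0$, this cone, if non-empty, contains $2\pi c_1(\cL)$ for some polarization $\cL$. By Stoppa--Sz\'ekelyhidi \cite{SS}, a polarized manifold with an extremal metric in this class is K-polystable relative to a maximal torus (see \cite{St} for the normality condition).

\smallskip
We turn to ${\rm (b)}\Rightarrow{\rm (c)}$. If $n=1$, or if ${\bf g}=0$, then $E$ is a direct sum of line bundles \cite{Gr} and (c) holds. \emph{From now on $n\ge2$ and ${\bf g}\ge1$.}

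Write the polarization as $\cL=\cO(q)\otimes N$, where $q>0$ and $N$ is pulled back from $C$, and put $m=\deg N/q$. For a bundle $V$ over $C$, let $\mu_{\max}(V)$ be the largest slope of a non-zero sub-bundle of $V$. Hartshorne's criterion \cite{Ha}, in the form \cite[Theorem~6.4.15]{La}, states that
\begin{equation}\label{eq:ample}
\cO(q)\otimes N\text{ is ample on }\PP(V)\quad\Longleftrightarrow\quad m>\mu_{\max}(V).
\end{equation}

Next we describe the maximal torus $\T$, following \cite[Lemma~1]{ACGT}. Any torus acting on $M$ has rational orbits, so it preserves the fibres over $C$. Its Lie algebra is therefore made of commuting, fibrewise diagonalizable sections of $\mathfrak{sl}(E)$, whose eigenvalues are constant because $C$ is compact. Hence the torus acts by rescaling the common eigenbundles, and in particular it lifts to $\cL$. By maximality there is a decomposition
\[
E=U_1\oplus\dots\oplus U_s,\qquad r_j:=\rk U_j\geq 1,
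\]
such that $\T=(\C^\times)^s/\C^\times$ is the group of all rescalings of the $U_j$. Since the maximal tori of $\Aut(M,\cL)$ are conjugate, no torus of dimension $s$ acts faithfully on $M$.

We shall show that (b) forces every $U_j$ to be stable. \emph{Suppose that one of them, say $U_1$, is not.}

\subsection{The test configuration}\label{s:tc}
Among the non-zero proper sub-bundles of $U_1$, choose one, $F$, of largest slope. Then
\begin{equation}\label{eq:destab}
\mu(F)=\mu_{\max}(U_1)\ge\mu(U_1).
\end{equation}

\begin{lemma}\label{l:tc}
There is a test configuration for $(M,\cL)$, compatible with $\T$ and not a product, whose central fibre is
\[
(M_0,\cL_0)=(\PP(V),\cO(q)\otimes N),\qquad V=F\oplus (U_1/F)\oplus U_2\oplus\dots\oplus U_s.
\]
On $V$, the action $\rho$ has weight $1$ on $F$ and weight $0$ on the other summands.
\end{lemma}

\begin{proof}
Consider the Rees module $\cE=t^{-1}F[t]+E[t]\subset E[t,t^{-1}]$. Locally on $C$ we can write $E=F\oplus F'$, and then $\cE=t^{-1}F[t]\oplus F'[t]$. So $\cE$ is a vector bundle on $C\times\C$. It restricts to $E$ for $t\neq0$ and to $t^{-1}F\oplus E/F\cong V$ for $t=0$. The standard action on $\C$ gives the function $t$ weight $-1$, so it induces an action on $\cE$ with the stated weights on $V$. The rescalings of the $U_j$ preserve $\cE$ and commute with this action. We take the smooth family $\cM=\PP(\cE)\to\C$ with the line bundle $\cO(q)\otimes N$.

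Relative ampleness can be checked on fibres, and only $t=0$ is in question. Let $G/F$ be a non-zero sub-bundle of $U_1/F$. Then $\mu(G)\le\mu(F)$ by \eqref{eq:destab}, and so $\mu(G/F)\le\mu(F)$. The value of $\mu_{\max}$ on a direct sum is the largest of its values on the summands. Thus $\mu_{\max}(V)=\mu_{\max}(E)<m$, and \eqref{eq:ample} applies.

Finally, $V$ has $s+1$ summands, so a torus of dimension $s$ acts faithfully on $M_0$. Hence $M_0\not\cong M$ and the configuration is not a product.
\end{proof}

\begin{rem}
Some restriction on $F$ is needed here, although the arXiv version of \cite[Section~3.1]{AK} allows any sub-bundle. If $\deg F$ is very negative, then $\mu(U_1/F)\ge m$ and $\cL_0$ is not ample.
\end{rem}

\subsection{The Futaki character and the Futaki--Mabuchi form}\label{s:RR}
Partition $\{1,\dots,n\}$ into blocks, one for each of the $s+1$ summands $W$ of $V$, the block of $W$ having $\rk W$ elements. Set
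\[
p_i=m-\mu(W)>0\quad\text{for $i$ in the block of $W$},\qquad P=p_1+\dots+p_n .
\]
A one-parameter group rescaling the summands of $V$ is given by a weight vector $\lambda\in\R^n$ that is constant on blocks. Adding a multiple of $(1,\dots,1)$ does not change the action on $M_0$. So these actions span the space
\[
\fs=\Big\{\lambda\in\R^n:\ \lambda\text{ is constant on blocks and }\sum\nolimits_i\lambda_i=0\Big\}.
\]
We write $p\cdot\lambda=\sum_ip_i\lambda_i$.

\begin{lemma}\label{l:RR}
There are constants $\alpha,\beta,\gamma>0$ such that, for all $\lambda,\xi\in\fs$,
\[
\Fut(\lambda)=\alpha\,p\cdot\lambda,\qquad
\langle\lambda,\xi\rangle=\beta\sum_{i=1}^n(P+2p_i)\lambda_i\xi_i-\gamma\,(p\cdot\lambda)(p\cdot\xi).
\]
\end{lemma}

\begin{proof}
We may take $\lambda$ and $\xi$ integral. Let $k$ be large and $d=qk$. Then $H_k=H^0(C,\Sym^dV^*\otimes N^k)$, and the corresponding $H^1$ vanishes. The bundle $\Sym^dV^*\otimes N^k$ is the direct sum of the bundles $\big(\bigotimes_W\Sym^{d_W}W^*\big)\otimes N^k$ with $\sum d_W=d$. The rank of such a summand is the number of $a\in\N^n$ whose block sums are the $d_W$. For any of these $a$, the slope of the summand is $dm-\sum d_W\mu(W)=p\cdot a$, and $A_k^\lambda$ acts on its sections by $\lambda\cdot a$. By Riemann--Roch on $C$, the numbers $\dim H_k$, $\Tr A_k^\lambda$ and $\Tr(A^\lambda_kA^\xi_k)$ are therefore equal to
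\[
\sum_{a\in\N^n,\ |a|=d}f(a)\,(p\cdot a+1-{\bf g})
\]
for $f(a)=1$, $f(a)=\lambda\cdot a$ and $f(a)=(\lambda\cdot a)(\xi\cdot a)$ respectively.

Put $D_r=\binom{d+n-1}{n-1+r}$. For $b\in\N^n$, the coefficient of $z^d$ in $\prod_i z^{b_i}(1-z)^{-b_i-1}$ gives $\sum_{|a|=d}\prod_i\binom{a_i}{b_i}=D_{|b|}$. Hence, summing over $|a|=d$,
\begin{gather*}
\sum 1=D_0,\qquad \sum a_i=D_1,\qquad \sum a_ia_j=D_2+\delta_{ij}(D_1+D_2),\\
\sum a_ia_ja_l=(1+\delta_{ij}+\delta_{il}+\delta_{jl}+2\delta_{ij}\delta_{il})\,D_3+O(d^{n+1}).
\end{gather*}
Since $\sum\lambda_i=\sum\xi_i=0$, most terms drop out, leaving
\begin{align*}
\dim H_k&=PD_1+(1-{\bf g})D_0=D_0\,\frac{Pd+n(1-{\bf g})}{n},\\
\Tr A_k^\lambda&=(D_1+D_2)\,p\cdot\lambda=D_0\,\frac{d(d+n)}{n(n+1)}\,p\cdot\lambda,\\
\Tr(A_k^\lambda A_k^\xi)&=D_3\sum_i(P+2p_i)\lambda_i\xi_i+O(d^{n+1}).
\end{align*}
In particular $a_0=q^nP/n!$ and
\[
\frac{\Tr A_k^\lambda}{\dim H_k}=\frac{p\cdot\lambda}{(n+1)P}\Big(d+\frac{n(P+{\bf g}-1)}{P}+O(d^{-1})\Big).
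\]
Comparing with \eqref{eq:defF} and \eqref{eq:defI}, we obtain the lemma with
\[
\alpha=\frac{q^n\,n\,(P+{\bf g}-1)}{(n+1)!\,P},\qquad \beta=\frac{q^{n+2}}{(n+2)!},\qquad \gamma=\frac{q^{n+2}\,n!}{(n+1)!^2\,P}.\qedhere
\]
\end{proof}

Riemann--Roch computations of this kind are classical for $\Fut$, see \cite[Section~5.4]{RT} and \cite{DVZ}. Formulas equivalent to Lemma~\ref{l:RR} appear, in other coordinates, in \cite[Sections~3.4 and~3.5]{AK}. What matters below is the shape they take on $\fs$.

\subsection{The sign of the relative Donaldson--Futaki invariant}\label{s:sign}

\begin{prop}\label{p:sign}
For the test configuration of Lemma~\ref{l:tc}, $\Fut_\T(\rho)$ is a positive multiple of $\mu(U_1)-\mu(F)$.
\end{prop}

\begin{proof}
Let $J_1$ be the union of the blocks of $F$ and $U_1/F$, and for $j\ge2$ let $J_j$ be the block of $U_j$. Then $|J_j|=r_j$, and $\ft\subset\fs$ consists of the vectors that are constant on each $J_j$. Let $\chi_{(j)}$ be the value of $\chi$ on $J_j$.

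By Lemma~\ref{l:RR} and \eqref{eq:chi}, we have $\alpha\,p\cdot\chi=\langle\chi,\chi\rangle\ge0$. Therefore
\[
\kappa:=\alpha+\gamma\,p\cdot\chi>0 .
\]
Put $v_j=\kappa/2-\beta\chi_{(j)}$. Every $\lambda\in\fs$ satisfies $2\,p\cdot\lambda=\sum_i(P+2p_i)\lambda_i$, so Lemma~\ref{l:RR} gives
\begin{equation}\label{eq:key}
\Fut_\T(\lambda)=\kappa\,p\cdot\lambda-\beta\sum_{i=1}^n(P+2p_i)\chi_i\lambda_i=\sum_{j=1}^s v_j\sum_{i\in J_j}(P+2p_i)\lambda_i .
\end{equation}

\emph{All the $v_j$ are positive.} Let $w_j=P+2(m-\mu(U_j))>0$, which is the mean of $P+2p_i$ over $J_j$. Write $\mathbf 1_J$ for the indicator vector of a set $J$. The form $\Fut_\T$ vanishes on $\ft$ by \eqref{eq:chi}. Applying \eqref{eq:key} to $\mathbf 1_{J_j}/r_j-\mathbf 1_{J_1}/r_1\in\ft$, we find
\[
v_jw_j=v_1w_1\qquad(1\le j\le s).
\]
So the $v_j$ all have the same sign. That sign is positive, because $\sum_i\chi_i=0$ gives $\sum_jr_jv_j=n\kappa/2>0$.

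Now let $I\subset J_1$ be the block of $F$. Modulo $\ft$, the action $\rho$ is represented by $\lambda=\mathbf 1_I-(\rk F/r_1)\mathbf 1_{J_1}$. This vector is supported on $J_1$ and has sum zero, so \eqref{eq:key} becomes
\[
\Fut_\T(\rho)=2v_1\,p\cdot\lambda=2v_1\rk F\,\big(\mu(U_1)-\mu(F)\big).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{p:sign} and \eqref{eq:destab}, the test configuration of Lemma~\ref{l:tc} has $\Fut_\T(\rho)\le0$. It is compatible with $\T$ and is not a product, which contradicts (b). Hence every $U_j$ is stable, and (c) holds.
\end{proof}

\begin{rem}
The proof also yields the exact value of the invariant, though this is not needed above. Let $\theta$ be the common value of the $v_jw_j$, and let $\sigma=\sum_jr_j/w_j$. Then $\kappa=2\theta\sigma/n$ and
\[
2\beta\,p\cdot\chi=\sum_jr_jw_j(\kappa/2-v_j)=(n+2)P\kappa/2-n\theta .
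\]
Substituting in $\kappa=\alpha+\gamma\,p\cdot\chi$ determines $\theta$, and gives
\[
\Fut_\T(\rho)=\frac{4q^n\,(P+{\bf g}-1)\,\rk F}{n!\;w_1\,(n+2-P\sigma)}\,\big(\mu(U_1)-\mu(F)\big).
\]
Here $P\sigma<n$, since $w_j>P$ for all $j$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGT}
V.~Apostolov, D.~M.~J. Calderbank, P.~Gauduchon and C.~W. T{\o}nnesen-Friedman,
\emph{Extremal K\"ahler metrics on projective bundles over a curve},
Adv. Math. 227 (2011), 2385--2424. Numbering as in arXiv:0905.0498.

\bibitem{AK}
V.~Apostolov and J.~Keller,
\emph{Relative K-polystability of projective bundles over a curve},
Trans. Amer. Math. Soc. 372 (2019), 233--266. Numbering as in arXiv:1701.08507.

\bibitem{DVZ}
A.~Della Vedova and F.~Zuddas,
\emph{Scalar curvature and asymptotic Chow stability of projective bundles and blowups},
Trans. Amer. Math. Soc. 364 (2012), 6495--6511.

\bibitem{Do}
S.~K. Donaldson,
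\emph{Scalar curvature and stability of toric varieties},
J. Differential Geom. 62 (2002), 289--349.

\bibitem{FM}
A.~Futaki and T.~Mabuchi,
\emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes},
Math. Ann. 301 (1995), 199--210.

\bibitem{Gr}
A.~Grothendieck,
\emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann},
Amer. J. Math. 79 (1957), 121--138.

\bibitem{Ha}
R.~Hartshorne,
\emph{Ample vector bundles on curves},
Nagoya Math. J. 43 (1971), 73--89.

\bibitem{Ju}
S.~Jubert,
\emph{New extremal K\"ahler metrics on projective bundles},
arXiv:2609.01094.

\bibitem{JY}
S.~Jubert and C.~Yin,
\emph{On the effective Yau--Tian--Donaldson conjecture for projective bundles},
arXiv:2602.13133.

\bibitem{La}
R.~Lazarsfeld,
\emph{Positivity in Algebraic Geometry II},
Springer, Berlin, 2004.

\bibitem{LS1}
C.~LeBrun and S.~R. Simanca,
\emph{On the K\"ahler classes of extremal metrics},
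in Geometry and Global Analysis (Sendai, 1993), Tohoku Univ., 1993, 255--271.

\bibitem{LS2}
C.~LeBrun and S.~R. Simanca,
\emph{Extremal K\"ahler metrics and complex deformation theory},
Geom. Funct. Anal. 4 (1994), 298--336.

\bibitem{NS}
M.~S. Narasimhan and C.~S. Seshadri,
\emph{Stable and unitary vector bundles on a compact Riemann surface},
Ann. of Math. (2) 82 (1965), 540--567.

\bibitem{Ro}
Y.~Rollin,
\emph{K-stability and parabolic stability},
Adv. Math. 285 (2015), 1741--1766.

\bibitem{RT}
J.~Ross and R.~Thomas,
\emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics},
J. Differential Geom. 72 (2006), 429--466.

\bibitem{St}
J.~Stoppa,
\emph{A note on the definition of K-stability},
arXiv:1111.5826.

\bibitem{SS}
J.~Stoppa and G.~Sz\'ekelyhidi,
\emph{Relative K-stability of extremal metrics},
J. Eur. Math. Soc. 13 (2011), 899--909.

\bibitem{Sz}
G.~Sz\'ekelyhidi,
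\emph{Extremal metrics and K-stability},
Bull. Lond. Math. Soc. 39 (2007), 76--84.

\end{thebibliography}

\end{document}
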